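# Dictionary Matching in the Streaming Model with a Constant Number of Words per Pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of reporting, in one pass over a text of length $n$, all occurrences of $d$ patterns of length at most $m$. The known streaming algorithms use $O(d\log m)$ words of $O(\log n)$ bits, whereas the known lower bound is $\Omega(d)$ words.

We remove the factor $\log m$. We give a randomized algorithm that uses $O(d+\log^{19}n)$ words, including its description of the patterns. The space complexity of the problem is therefore $\Theta(d\log n)$ bits whenever $d\ge\log^{19}n$ and $m\ge 2\log n$.

The algorithm discards almost all the prefix fingerprints that earlier algorithms store. If a prefix recurs inside its pattern, then every occurrence of the pattern shows it a second time, and its fingerprint can be relearned from the text. If it does not recur, then only its latest occurrence matters.

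## 1 Introduction

Searching for known strings is a basic task on data streams. An intrusion detection system, for instance, compares its traffic with a large collection of signatures, sees each letter once, and must react immediately. The streaming model charges for all memory, including the memory that describes the signatures. An algorithm with little space can thus store neither the text nor the patterns.

For one pattern of length $m$, Porat and Porat [15] showed that $O(\log m)$ words suffice. Their algorithm was simplified by Ergün, Jowhari and Sağlam [5] and made real-time by Breslauer and Galil [2]. These algorithms store Karp–Rabin fingerprints [10] of prefixes of geometrically growing lengths, and promote a candidate occurrence from each prefix to the next.

This paper is about *dictionary matching*, where $d$ patterns are sought at once. The automaton of Aho and Corasick [1] takes space linear in their total length. With random access to the text and the patterns, $O(d)$ words suffice to find an occurrence of each pattern [7]. In the streaming model, Clifford, Fontaine, Porat, Sach and Starikovskaya [4] obtained $O(d\log m)$ words and $O(\log\log(d+m))$ time per letter. Golan and Porat [9] improved the time, and Golan, Kopelowitz and Porat [8] showed how to share most of the memory among several streams. All these streaming algorithms use $O(d\log m)$ words. Clifford et al. also noted a lower bound of $\Omega(d\log n)$ bits, for which we recall a proof in Appendix A. To our knowledge, the factor $\log m$ between the two bounds has remained since.

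We show that the lower bound is tight for every dictionary of at least polylogarithmic size. Our main result, **Theorem 2**, is an algorithm with $O(d+\log^{19}n)$ words, and **Corollary 1** states the resulting tight bound.

The key idea comes from the work of Konrad and Magniez [12] on validating XML streams. They observe that a tree node shows its label twice, in its opening and in its closing tag. When memory is short, their algorithm throws opening tags away and performs the pending checks on the closing tags. Strings have no closing tags, but there is a substitute. Many candidates for the same pattern can be pending only if prefixes of that pattern recur inside it. In that case a true occurrence displays those prefixes again, and there is a second chance to compute their fingerprints.

Relearning takes more than a constant number of words, so we can do it for only a few patterns at a time. In Section 3 we choose the prefixes to be checked so that their occurrences end at positions common to all patterns. This uses locally consistent parsing [14, 16], with Linial's colour reduction [13] and a treatment of periodic regions in the spirit of synchronizing sets [11].

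In Section 4 we show that few candidates need attention at any such position (**Theorem 1**). Short hash values, as in approximate membership testers [3], eliminate almost all false candidates. A small set of patterns is matched exactly and vouches for almost all true candidates, because a long match determines the shorter ones, as in [1, 8]. In Section 5 we settle the remaining candidates by relearning.

We have not optimized the exponent $19$, and for very small $d$ the earlier bounds are better. Our time per letter is polynomial in $d$ and $\log n$, which is far slower than [4, 9]. We leave open whether optimal space is compatible with their speed.

## 2 Preliminaries

Logarithms are binary, and $n$ is sufficiently large. We write $X(a..b]$ for $X[a+1]\cdots X[b]$. A string $X$ *occurs in $T$ at offset $s$*, and *ends at* $s+|X|$, if $T(s..s+|X|]=X$.

### 2.1 Streaming model

The alphabet has size $n^{O(1)}$, and $d,m\le n$. A *word* has $O(\log n)$ bits.

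**Definition 1 (DICTIONARY).** A set of $d$ nonempty patterns of length at most $m$ is given for preprocessing. A text $T$ of length $n$ then arrives letter by letter. After each letter, the algorithm must report the indices of all patterns that end at the current position.

As in [4, 9], the patterns are unavailable after preprocessing, and the space is everything that is kept from then on. The input is fixed independently of the random choices. An algorithm *errs* if any of its reports is wrong.

### 2.2 Periods and fingerprints

An integer $p\ge1$ is a *period* of a sequence $Y$ if $Y[i]=Y[i+p]$ whenever both are defined.

**Fact 1 (Fine and Wilf [6]).** A sequence of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$.

We identify letters with elements of a large enough prime field of size $n^{O(1)}$. For a random nonzero element $\xi$, the *fingerprint* of $X$ is
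$$\varphi(X)=\Big(|X|,\ \sum_i X[i]\,\xi^{|X|-i}\Big).$$

**Fact 2 (Karp and Rabin [10]).** Any two of $\varphi(X),\varphi(Y),\varphi(XY)$ determine the third. With probability at least $1-1/(2n)$, distinct substrings of the text and the patterns have distinct fingerprints.

From now on we fix a value of $\xi$ with this last property. We also set
$$r=\max\{8,\ \lceil\log n\rceil,\ \lceil d^{1/19}\rceil\},\qquad k=\lfloor\log m/\log r\rfloor .$$
Thus $k\le r$, $\ k\log r\le\log m$, $\ \log d=O(\log r)$, and $r^{19}=O(d+\log^{19}n)$. We can afford $O(r^{19})$ words in total. In addition, each pattern can have $O(1)$ words, and $O(\log r)$ bits for each of $k+1$ levels.

## 3 Marks and heads

### 3.1 Preparation

We first need a local rule that thins out a sequence by a factor $r$ and leaves long holes only in periodic regions.

**Lemma 1.** There are an integer $w$ with $17r^2\le w=O(r^7)$ and a rule that selects indices in any sequence $Y$ of fingerprints, such that:

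1. No index below $6r$ is selected. For $y\ge6r$, the decision on $y$ depends only on $Y(y-6r..y]$. It can be computed with $O(w)$ words in time polynomial in $r$.
2. Two selected indices differ by at least $r$.
3. If $0\le a\le b\le|Y|$ and no index in $(a,b]$ is selected, then $Y(a+w..b-w]$ is empty or has a period less than $r$.

*Proof.* The *gram* of an index $y$ is $Y(y-2r..y]$. Call $y$ *lively* if its gram has no period less than $r$. Two distinct lively indices are *neighbours* if their distance is less than $r$. Neighbours have different grams, since otherwise their distance would be a period of the gram.

A gram consists of $B=O(r^2)$ bits. Choose a prime $q$ with $2rB<q\le4rB$, and let $w=rq^2+6r$. Read the bits of the gram of $y$ as the coefficients of a polynomial $f_y$ over $\mathbb F_q$.

A lively index has fewer than $2r$ neighbours, and its polynomial agrees with each of theirs at fewer than $B$ points. Hence there is a least point $z$ at which it differs from all of them. The *colour* of $y$ is $(z,f_y(z))$. Neighbours have different colours, and there are at most $q^2$ colours, which we order arbitrarily.

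We select $y+2r$ if $y\ge4r$ is lively and its colour is smaller than the colours of all its neighbours. This depends only on $Y(y-4r..y+2r]$, which gives Item 1. Two neighbours cannot both have this property, which gives Item 2.

For Item 3, suppose that some $y\in[a+w,b-w]$ is lively. Move to a neighbour of smaller colour for as long as possible. The walk stops within distance $rq^2$ of $y$, at an index $y'$ such that $y'+2r\in(a,b]$ is selected. This is a contradiction.

So all grams in this range have a period less than $r$. Consecutive grams overlap in $2r-1$ entries, so by Fact 1 they have the same smallest period. This is a period of the whole range. ∎

### 3.2 Marks

The *level-0 marks* of a string $X$ are the positions $0,1,\dots,|X|$. The substrings between consecutive level-$j$ marks are the *level-$j$ gaps*, numbered from $1$. We apply Lemma 1 to the sequence of their fingerprints. The ends of the selected gaps are the *level-$(j+1)$ marks*.

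Whether a position is a mark does not depend on the letters after it. Every level-$(j+1)$ gap consists of at least $r$ level-$j$ gaps, so level-$j$ marks are at least $r^j$ apart. We write $x_j$ for the first level-$j$ mark of $X$, with $x_j=\infty$ if there is none.

**Lemma 2.** Let $X$ occur at offset $s$ in an arbitrary string $S$. For every $j$:

1. A position $e\in[x_j,|X|]$ is a level-$j$ mark of $X$ iff $s+e$ is a level-$j$ mark of $S$.
2. $S$ has at most $7$ level-$j$ marks $s+e$ with $0<e<x_j$ and $e\le|X|$.

*Proof.* Both items are clear for $j=0$. Assume them for $j$. Let $y$ be the end of the $6r$-th level-$j$ gap of $X$, or $\infty$ if there is no such gap. From $y$ on, the selection rule sees the same gaps in $X$ and in $S$. Since $x_{j+1}\ge y$, Item 1 follows for $j+1$.

The marks counted in Item 2 for $j+1$ therefore lie before $s+y$. They are among at most $7+6r\le7r$ consecutive level-$j$ marks of $S$. By Item 2 of Lemma 1, there are at most $7$ of them. ∎

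Now let $P$ be a pattern, and let $x_j$ refer to $P$. The *height* $h$ of $P$ is the largest level at which it has a mark. Since $x_j\ge r^j$ for $j\ge1$, we have $h\le k$.

For $j\le h$, the *level-$j$ head* of $P$ is $H_j=P(0..x_j]$. For $j<h$, *piece $j$* is $P(x_j..x_{j+1}]$. We omit $P$ from this notation. By Lemma 2, every occurrence of $H_j$ in the text ends at a level-$j$ mark.

**Lemma 3.** Let $1\le j\le h$. If $H_j$ occurs in some string at two offsets at distance $o>0$, then $o\ge x_{j-1}$.

*Proof.* Suppose that $o<x_{j-1}$. Then $H_j$ has period $o$. Extend it to the right to a long string $S$ with period $o$. Apply Lemma 2 to the occurrence of $S(0..|S|-o]$ at offset $o$. It shows that, from position $x_j$ on, the marks of $S$ of all levels up to $j$ are invariant under a shift by $o$.

In particular $x_j$ and $x_j+o$ are level-$j$ marks, so $(x_j,x_j+o]$ contains at least $r$ marks of level $j-1$. By invariance, so does every later interval of $o$ positions.

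Take an occurrence of $H_j$ at an offset $s\ge x_j$ that is a multiple of $o$. The interval $(s,s+o]$ lies before $s+x_{j-1}$ and contains at least $r\ge8$ marks of level $j-1$. This contradicts Item 2 of Lemma 2. ∎

### 3.3 Pointers

The *level-$j$ window* at time $e$ consists of the level-$j$ marks $e'\le e$ of $T$ such that at most $7$ level-$(j+1)$ marks lie strictly between $e'$ and $e$. Item 2 of Lemma 2 gives the following.

**Fact 3.** Let a prefix $X$ of $P$ occur in $T$ at offset $s$, where $x_j\le|X|\le x_{j+1}$. Then $s+x_j$ belongs to the level-$j$ window at time $s+|X|$.

From the end of an occurrence of $H_{j+1}$ we want to find the end of the corresponding occurrence of $H_j$. Storing the lengths of all pieces could take $k$ words per pattern, so we count gaps instead.

**Lemma 4.** Each pattern has a description of $O(\log n)$ bits with the following property. For $j<h$ and a level-$(j+1)$ mark $e$ of $T$, the description and the gaps of the level-$j$ window at time $e$ determine at most one mark of that window, called the *predecessor* of $e$. If $H_{j+1}$ occurs at offset $s$ and ends at $e$, then the predecessor is $s+x_j$.

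*Proof.* Let $c_j$ be the number of level-$j$ gaps of $P$ in piece $j$. Put $\bar x_j=\max\{1,x_j\}$ and $\bar x_{-1}=1$. If
$$c_j\le4w\,x_{j+1}/\bar x_{j-1},\tag{1}$$
we store $c_j$. This is always the case for $j=0$. Otherwise we store $c_j\bmod 2w$. One more bit tells which case applies. With self-delimiting codes, the total length is
$$O\Big(\sum_{j<h}\log\big(4w\,x_{j+1}/\bar x_{j-1}\big)\Big)=O(k\log w+\log m)=O(\log n),$$
because the sum telescopes.

The predecessor is the mark $c$ gaps before $e$, provided that it lies in the window. If (1) holds, we take $c=c_j$. Otherwise, consider the longest sequence of consecutive gaps of the window that ends $w+1$ gaps before $e$ and has a period less than $r$. Let $\tilde c$ be its length plus $w+1$. We take the integer $c\in(\tilde c-8,\ \tilde c-8+2w]$ with the stored residue. If the window has fewer than $w+1$ gaps, there is no predecessor in this case.

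Suppose that $H_{j+1}$ occurs at offset $s$ and ends at $e$. By Lemma 2 and Fact 3, the mark $s+x_j$ lies in the window, exactly $c_j$ gaps before $e$. It remains to show that $\tilde c-8<c_j\le\tilde c+w$ when (1) fails. In that case $j\ge1$ and $c_j>4w$.

None of the first $c_j-1$ level-$j$ gaps of $P$ is selected. By Item 3 of Lemma 1, the gaps with numbers in $(w,\ c_j-1-w]$ have a period less than $r$. Hence $\tilde c\ge c_j-w$.

Now suppose that $\tilde c\ge c_j+8$. The periodic sequence of gaps then begins at least $8$ gaps before $s+x_j$. By Item 2 of Lemma 2, it begins at or before $s$. It continues for $c_j-w-1\ge r$ gaps after $s+x_j$.

Let $\pi$ be the number of letters in one period of this sequence. Then $H_j$ also occurs at offset $s+\pi$, so $\pi\ge\bar x_{j-1}$ by Lemma 3. It follows that
$$x_{j+1}\ge\Big\lfloor\frac{c_j-w-1}{r}\Big\rfloor\pi\ge\frac{c_j\,\bar x_{j-1}}{2r}.$$
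This implies (1), a contradiction. ∎

For a pattern $P$ and a level-$j$ mark $e$ with $j\le h$, put $e_j=e$ and let $e_l$ be the predecessor of $e_{l+1}$, for $l=j-1,\dots,0$. If all these marks exist, they form the *chain* of $P$ at $e$. The string $T(e_l..e_{l+1}]$ is *link $l$* of the chain. If $H_j$ ends at $e$, then by Lemma 4 the chain exists and its links are the first $j$ pieces of $P$.

## 4 Following the heads

In this section a mark is always considered together with its level. A pattern is *real* at a level-$j$ mark $e$ if $j\le h$ and $H_j$ ends at $e$.

### 4.1 Pilots

Up to $d$ patterns can be real at one mark. Their heads are suffixes of one another, so it is enough to recognize one of the longest.

**Lemma 5.** There is a set of $O(d/r+1)$ patterns, called *pilots*, with the following property. At every mark of every text, fewer than $r^2$ real patterns have a head longer than the heads of all real pilots.

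*Proof.* The set of patterns that are real at a level-$j$ mark is determined by a member with the longest head. So there are at most $(k+1)d$ nonempty possibilities, over all levels. From each possibility with at least $r^2$ members, take $r^2$ members with the longest heads. The greedy algorithm finds a set that meets all these subsets and has size $O\big((d/r^2)\log((k+1)d)+1\big)=O(d/r+1)$. ∎

For each pilot we store the fingerprints of all its pieces. This takes $O(d+r)$ words in total.

For each level we sort the reversed heads lexicographically. The heads that have a given head as a suffix then form an interval. We store the rank and the interval of each head, in $O(\log d)$ bits. This lets us test whether one level-$j$ head is a suffix of another.

The *leader* at a mark of level $j\ge1$ is the real pilot with the longest head, if there is one. Ties are broken by index. A pattern is *certified* at that mark if its level-$j$ head is a suffix of the leader's. At level $0$, every pattern is certified.

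A certified pattern is real, and a real pilot is certified. By Lemma 5, fewer than $r^2$ patterns are real but not certified.

### 4.2 States

Let $t=\lceil4\log n\rceil$ and $b=\lceil\log d\rceil+1$. We draw a $2t$-wise independent function $\psi$ that maps triples (pattern index, level, fingerprint) to $b$ bits. A random polynomial of degree less than $2t$ over a binary field of size $n^{O(1)}$, truncated to $b$ bits, provides such a function in $O(t)$ words.

For a pattern with index $i$ that is not a pilot, we store $\psi(i,l,\varphi(\text{piece }l))$ for every $l<h$. A string $Y$ *passes test $l$* if $\psi(i,l,\varphi(Y))$ equals this value. For a pilot, $Y$ passes test $l$ if it has the fingerprint of piece $l$.

A pattern is *plausible* at a mark if its chain exists and each link $l$ passes test $l$. Every real pattern is plausible, and every plausible pilot is real.

**Lemma 6.** With probability at least $1-1/(2n)$ over $\psi$, at every mark of $T$ fewer than $t$ patterns are plausible but not real.

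*Proof.* Fix a mark. The chains at this mark do not depend on $\psi$. If a pattern has a chain but is not real, then some link differs from the corresponding piece. Fix one such link.

For the pattern to be plausible, $\psi$ must agree on two fixed distinct arguments, both of which contain the pattern's index. For $t$ given patterns, these are $2t$ distinct arguments, so all $t$ agreements occur with probability $2^{-bt}$. A union bound over the patterns gives $d^t2^{-bt}\le2^{-t}\le n^{-4}$. There are at most $(k+1)(n+1)$ marks of level at most $k$. ∎

Let $P$ be plausible at a mark of level $j\ge1$, with chain $e_0,\dots,e_j$. Its *debt* is the largest level $g<j$ such that $P$ is certified at $e_g$. Its *entry* consists of its index, the debt $g$, and the fingerprints of links $g,\dots,j-1$.

An entry thus tells us that $H_g$ ends at $e_g$, and it accounts for all of the text after $e_g$. What it lacks is $\varphi(H_g)$.

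The *state* of a mark consists of its leader and the entries of all patterns that are plausible but not certified there. We say that these patterns are *listed*. Level-$0$ states are empty. In the event of Lemma 6, a state has fewer than $r^2+t=O(r^2)$ entries, each of $O(r)$ words.

**Algorithm 1.** *State of a level-$(j+1)$ mark $e$, from the level-$j$ window.*

1. For each pilot of height greater than $j$, find the predecessor $e'$ of $e$. The pilot is real iff $e'$ exists, the pilot is certified at $e'$, and $T(e'..e]$ passes test $j$. Determine the leader.
2. For each pattern $P$ of height greater than $j$:
   - Find the predecessor $e'$. Skip $P$ unless $e'$ exists, $P$ is certified or listed at $e'$, and $T(e'..e]$ passes test $j$.
   - If $P$ is certified at $e'$, create an entry with debt $j$. Otherwise copy its entry at $e'$. Append $\varphi(T(e'..e])$.
   - Keep the entry iff $P$ is not certified at $e$.

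The algorithm is correct because a pattern is plausible at $e'$ exactly when it is certified or listed there.

### 4.3 Storing the windows

The *record* of a level-$j$ mark consists of its state and the fingerprint of the level-$j$ gap that ends there, if any. A window can contain very many marks, but its records are then periodic.

A *segment* is the sequence of level-$j$ marks that follow a level-$(j+1)$ mark, up to and including the next one or up to the current position. The first segment starts after the first level-$j$ mark, whose record we keep separately. A window meets at most $9$ segments.

**Lemma 7.** In a segment with more than $5w$ marks, delete the first $2w$ and the last $w+1$ records. The remaining sequence of records has a period less than $r$.

*Proof.* By Item 3 of Lemma 1, the gaps of the segment have a period $p<r$ once the first $w$ and the last $w+1$ are deleted. Let the remaining gaps cover $T(\alpha..\beta]$, and let $\pi$ be the length of $p$ consecutive ones. Then $T(\alpha..\beta]$ has period $\pi$. Moreover, the positions $\alpha,\alpha+\pi,\alpha+2\pi,\dots$ up to $\beta$ are marks of every level up to $j$.

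We prove the following by induction on $l\le j$. For $\alpha+16l\pi\le e\le\beta-\pi$, the position $e$ is a level-$l$ mark iff $e+\pi$ is, and in that case the two marks have the same state. This is clear for $l=0$.

Assume the claim for some $l<j$. Any $7\pi$ consecutive positions of $[\alpha,\beta]$ contain $7$ marks of level $l+1$, and hence at least $6r$ gaps of level $l$. The decision whether $e$ is a level-$(l+1)$ mark therefore uses only level-$l$ gaps inside $[e-7\pi,e]$. So the level-$(l+1)$ marks are invariant under the shift by $\pi$ from $\alpha+(16l+7)\pi$ on.

Now let $e\ge\alpha+16(l+1)\pi$ be a level-$(l+1)$ mark. The level-$l$ window at time $e$ lies in $[e-8\pi,e]$. Its shift by $\pi$ is thus the window at time $e+\pi$, with the same gaps and states. Algorithm 1 uses nothing else from the text, so it returns the same state at $e$ and at $e+\pi$. This proves the claim.

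Finally, $\alpha+16j\pi$ lies $16jp\le16r^2\le w$ gaps after $\alpha$. From there on, the level-$j$ records have period $p$. ∎

For each of the last $9$ segments of each level, we store its first $3w$ records, its last $2w$ records, and its length. Short segments are thereby stored entirely. For a long segment, Fact 1 shows that the smallest period of the first $2r$ records of the periodic part is a period of that whole part. Every record of a window is therefore equal to a stored record that we can identify.

This representation lets us locate a mark by its rank or its position, and compute the fingerprint of the text between two marks. Periodic parts are handled by division and repeated squaring. It also lets us compute the number $\tilde c$ of Lemma 4: when we test a period across a periodic part, the outcomes of the comparisons repeat after fewer than $r$ steps. All these operations take time polynomial in $r$.

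**Theorem 1.** In the event of Lemma 6, the windows of levels $0,\dots,k$ and their records can be maintained in one pass with $O(d+r^{11})$ words. For a dictionary of one pattern and no pilots, $O(r^9)$ words suffice, whatever $\psi$ is.

*Proof.* For each level we keep the fingerprint of the text since the last mark. After each letter we process the levels in increasing order, using Lemma 1 to recognize marks and Algorithm 1 to compute their states.

We store $O((k+1)w)=O(r^8)$ records, each of $O(r^3)$ words. Each pattern has $O(\log n)$ bits from Lemma 4, and $O((k+1)\log d)=O(\log n)$ bits of tests, ranks and intervals. The pilots take $O(d+r)$ words.

With one pattern, a record has at most one entry, and so takes $O(r)$ words. ∎

## 5 Matching the dictionary

It remains to supply the fingerprint $\varphi(H_g)$ that an entry with debt $g$ lacks. For a pattern $P$, let $u$ be the least level $j\le h$ such that $H_j$ occurs only once in $P$. Put $u=h+1$ if there is no such level. Since $H_0$ is empty, $u\ge1$.

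In $O(1)$ words we store $h$, $u$, $x_h$ and $\varphi(P)$, together with $\varphi(H_l)$ for those $l\in\{u-2,u-1,u\}$ that lie in $[0,h]$. Smaller debts will be settled by relearning, and larger ones by remembering a single position.

### 5.1 Relearning heads

The next fact provides the second chance. It follows from the minimality of $u$ and Lemma 3.

**Fact 4.** If $u\ge3$, then $H_{u-1}$ occurs in $P$ at some offset $o\ge x_{u-2}$.

A *tracker* for $P$ is a fresh run of the procedure of Theorem 1, with the dictionary $\{P\}$ and no pilots. Its text is the part of $T$ that arrives after it is started.

Without pilots every debt is $0$, so an entry contains all the links of its chain. At each level-$(u-1)$ mark where $P$ is listed, the tracker combines the fingerprints of the links and compares the result with $\varphi(H_{u-1})$. If they agree, then $H_{u-1}$ ends at this mark, and the links are the pieces of $P$. The tracker then computes and retains $\varphi(H_l)$ for all $l<u$.

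Conversely, the comparison succeeds at the end of every occurrence of $H_{u-1}$ in the tracker's text. We obtain:

**Fact 5.** A tracker uses $O(r^9)$ words and retains only correct fingerprints. Once it has read an entire occurrence of $H_{u-1}$, it knows $\varphi(H_l)$ for all $l<u$.

A pattern is *active* if it is listed in some stored record of the main run. We run trackers only for active patterns.

### 5.2 The algorithm

Each pattern also has a *slot*. The slot is initially empty, and it can hold one position $s$ together with $\varphi(T(0..s])$.

**Algorithm 2.** *Processing the letter $T[f]$.*

1. Update $\varphi(T(0..f])$ and the windows, as in Theorem 1. Abort if a state has $r^2+t$ entries.
2. Suppose that, during Step 1, Algorithm 1 computes an entry with debt $g<u$ for a pattern $P$ that is certified at the new mark, of level $j\ge u$. Then $H_j$ occurs at some offset $s$ and ends at $f$. Compute $s$ and $\varphi(T(0..s])$ from $\varphi(T(0..f])$, $\varphi(H_u)$ and links $u,\dots,j-1$. Write them in the slot of $P$, unless it holds a larger position.
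3. Pass $T[f]$ to all running trackers. Delete the trackers of patterns that are no longer active. Start a tracker for each newly active pattern with $u\ge3$.
4. Report each pattern $P$ for which one of the following tests succeeds.
   - **(a)** The slot of $P$ holds a position $s$ with $\varphi(T(s..f])=\varphi(P)$.
   - **(b)** The position $e=f-|P|+x_h$ belongs to the level-$h$ window, and $P$ is certified or listed at $e$. If it is certified, put $g=h$ and $e_g=e$. Otherwise take the debt $g$ and the mark $e_g$ from its entry. The fingerprint $\varphi(H_g)$ must be stored or known to the tracker of $P$, and combining it with $\varphi(T(e_g..f])$ must give $\varphi(P)$.

In test (b), $\varphi(T(e_g..f])$ is obtained from the links of the entry, the gaps of the window after $e$, and the text since the last level-$h$ mark.

**Theorem 2.** Algorithm 2 is a one-pass randomized streaming algorithm for DICTIONARY with error probability at most $1/n$. It uses $O(d+\log^{19}n)$ words, and its processing time per letter is polynomial in $d$ and $\log n$.

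*Proof.* With probability at least $1-1/n$, the events of Fact 2 and Lemma 6 both hold. We assume them. In particular, the algorithm does not abort.

We first show that every report is correct. Test (a) compares $\varphi(P)$ with the fingerprint of a suffix of $T(0..f]$. In test (b), the pattern is certified at $e_g$, so $H_g$ does end there. The value used for $\varphi(H_g)$ is correct by Fact 5. Hence test (b) also compares $\varphi(P)$ with the fingerprint of a suffix of $T(0..f]$. By Fact 2, equality means that $P$ ends at $f$.

Conversely, let $P$ occur at offset $s$ and end at $f$. For $j\le h$, the pattern is real at the level-$j$ mark $e_j=s+x_j$, and its chain there is $e_0,\dots,e_j$. We distinguish two cases.

*Case 1: $P$ is certified at $e_j$ for some $j\ge u$.* Take the least such $j$. The entry computed at $e_j$ has debt less than $u$, so Step 2 offers $s$ to the slot.

Every position offered to the slot by time $f$ is the offset of an occurrence of $H_u$ that ends by time $f$. If such a position were larger than $s$, then $H_u$ would occur twice in $P$. So the slot holds $s$ at time $f$, and test (a) succeeds.

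*Case 2: $P$ is not certified at any $e_j$ with $j\ge u$.* Let $g<u$ be the largest level such that $P$ is certified at $e_g$. Then $P$ is listed, with debt $g$, at each of $e_{g+1},\dots,e_h$. By Fact 3, the mark $e_h$ belongs to the level-$h$ window at time $f$. Test (b) therefore succeeds if $\varphi(H_g)$ is available. For $g\ge u-2$, this fingerprint is stored.

Suppose that $g\le u-3$. By Fact 3, for $g<j<h$ the mark $e_j$ stays in its window from time $e_j$ through time $e_{j+1}$, and $e_h$ stays in its window through time $f$. Thus $P$ is active without interruption from $e_{g+1}$ to $f$. Its current tracker has read all of $T(e_{g+1}..f]$.

By Fact 4, $H_{u-1}$ occurs inside this occurrence of $P$, at a text offset
$$s+o\ \ge\ s+x_{u-2}\ \ge\ e_{g+1}.$$
The tracker has read that occurrence entirely. By Fact 5 it knows $\varphi(H_g)$, and test (b) succeeds.

We now bound the space. The main run takes $O(d+r^{11})$ words by Theorem 1. The slots and the data stored in this section take $O(d)$ words. The main run stores $O(r^8)$ records with $O(r^2)$ entries each, so $O(r^{10})$ patterns are active at any time. Their trackers take $O(r^{19})$ words. The total is $O(d+r^{19})=O(d+\log^{19}n)$ words.

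For each letter, we perform a number of operations polynomial in $r$ for each pattern and each tracker. This gives the time bound. ∎

The preprocessing takes polynomial time. It computes the marks of the patterns, compares and sorts their heads, and runs the greedy algorithm of Lemma 5. Enlarging the field and $t$ reduces the error to any fixed inverse power of $n$, at a constant factor in space.

Together with Theorem 3 in Appendix A, we obtain the tight bound.

**Corollary 1.** For $\log^{19}n\le d\le n$ and $2\log n\le m\le n$, the one-pass randomized space complexity of DICTIONARY is $\Theta(d\log n)$ bits. This holds for every error probability between $1/n$ and $1/3$.

## References

[1] A. V. Aho and M. J. Corasick. Efficient string matching: an aid to bibliographic search. *Communications of the ACM* 18(6), 1975.

[2] D. Breslauer and Z. Galil. Real-time streaming string-matching. *ACM Transactions on Algorithms* 10(4), 2014.

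[3] L. Carter, R. Floyd, J. Gill, G. Markowsky and M. Wegman. Exact and approximate membership testers. *STOC*, 1978.

[4] R. Clifford, A. Fontaine, E. Porat, B. Sach and T. Starikovskaya. Dictionary matching in a stream. *ESA*, 2015. arXiv:1504.06242.

[5] F. Ergün, H. Jowhari and M. Sağlam. Periodicity in streams. *APPROX-RANDOM*, 2010.

[6] N. J. Fine and H. S. Wilf. Uniqueness theorems for periodic functions. *Proceedings of the AMS* 16, 1965.

[7] J. Fischer, T. Gagie, P. Gawrychowski and T. Kociumaka. Approximating LZ77 via small-space multiple-pattern matching. *ESA*, 2015.

[8] S. Golan, T. Kopelowitz and E. Porat. Towards optimal approximate streaming pattern matching by matching multiple patterns in multiple streams. *ICALP*, 2018.

[9] S. Golan and E. Porat. Real-time streaming multi-pattern search for constant alphabet. *ESA*, 2017.

[10] R. M. Karp and M. O. Rabin. Efficient randomized pattern-matching algorithms. *IBM Journal of Research and Development* 31(2), 1987.

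[11] D. Kempa and T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. *STOC*, 2019.

[12] C. Konrad and F. Magniez. Validating XML documents in the streaming model with external memory. arXiv:1012.3311, 2010.

[13] N. Linial. Locality in distributed graph algorithms. *SIAM Journal on Computing* 21(1), 1992.

[14] K. Mehlhorn, R. Sundar and C. Uhrig. Maintaining dynamic sequences under equality tests in polylogarithmic time. *Algorithmica* 17(2), 1997.

[15] B. Porat and E. Porat. Exact and approximate pattern matching in the streaming model. *FOCS*, 2009.

[16] S. C. Sahinalp and U. Vishkin. Symmetry breaking for suffix tree construction. *STOC*, 1994.

## A An $\Omega(d\log n)$ space lower bound for DICTIONARY

The following bound is known in substance [4]. We include a proof to cover the exact range of Corollary 1.

**Theorem 3.** Let $d\le n$ and $m\ge2\log n$. Every one-pass randomized algorithm for DICTIONARY with error probability at most $1/3$ uses $\Omega(d\log n)$ bits, even over the binary alphabet.

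*Proof.* Let $\lambda=\lfloor\frac12\log n\rfloor$, and let $V_1,\dots,V_d$ be independent uniform strings of $\lambda$ bits. Pattern $i$ is $\langle i\rangle V_i$, where $\langle i\rangle$ encodes $i$ in $\lceil\log d\rceil$ bits. Its length is at most $2\log n$.

Let $T_i$ be the concatenation of the blocks $\langle i\rangle v$ over all $v\in\{0,1\}^\lambda$. It has length at most $2\sqrt n\log n\le n$, and we pad it to length $n$. Exactly one of its blocks is a pattern, and that block identifies $V_i$.

Let $M$ be the memory content after preprocessing, and let $\rho$ be the algorithm's random string. By continuing the algorithm on $T_i$, we recover $V_i$ from $(M,\rho)$ with probability at least $2/3$. Fano's inequality gives $H(V_i\mid M,\rho)\le1+\lambda/3$. Hence the number of bits of $M$ is at least
$$I(M;V_1,\dots,V_d\mid\rho)\ \ge\ d\lambda-\sum_{i}H(V_i\mid M,\rho)\ \ge\ d\,(2\lambda/3-1)=\Omega(d\log n).\qquad∎$$
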